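\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\D{\mathbb D}
\def\eps{\varepsilon}\def\d{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\capa}{cap}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Sampling measures and dominating sets]{Sampling measures, dominating sets and their constants in model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model space, sampling measure, dominating set, logarithmic capacity}

\begin{document}

\begin{abstract}
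In the model space of a one-component inner function, every sampling measure gives exactly the same norm as a multiple of Lebesgue measure on a dominating set, and exactly the same norm as an equally weighted sampling sequence. The multiple is controlled by the power $3/2$ of the ratio of the sampling bounds, and this exponent is optimal. For an arbitrary inner function we determine which sampling measures come from dominating sets. We then find, up to fixed powers, the sampling constant of every measurable set in de Branges spaces with doubling phase. It is governed by logarithmic capacity. Both results appear to be new even for the Paley-Wiener space. The proofs use commutant lifting, a fixed point theorem and potential theory.
\end{abstract}

\maketitle

\section{Introduction}

The energy of a band-limited signal can be measured from its values along a sequence, from its restriction to a set, or from its integral against a general measure $\mu$. In each case one asks for constants $0<A\le B$ such that
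\begin{equation}\label{eq:samp}
A\int_\R|f|^2\d x\le\int_\R|f|^2\d\mu\le B\int_\R|f|^2\d x
\end{equation}
for all $f$ in the Paley-Wiener space $PW_\sigma$. The answers look very different. Sampling sequences were described by Ortega-Cerd\`a and Seip \cite{OS} through Hermite-Biehler functions, and no density condition characterizes them. In contrast, the Logvinenko-Sereda theorem \cite{LS} says that $\chi_\Gamma\d x$ satisfies \eqref{eq:samp} if and only if $\Gamma$ is \emph{relatively dense}, that is, fills a fixed proportion of every interval of some fixed length. Kovrijkine \cite{Ko} found the order of the sampling constant for the worst set of a given density.

The same questions arise in model spaces, which include the de Branges spaces of entire functions. There, Volberg \cite{Vo} described the dominating sets by harmonic measure, and Dyakonov \cite{Dy} found when relative density is the right condition. Hartmann, Jaming and Kellay \cite{HJK} introduced a density adapted to the level sets of a meromorphic inner function and used it to bound the sampling constant from above. For general measures there are sufficient conditions \cite{BFGHR}, and for sequences there are density theorems when the phase is doubling \cite{MNO}.

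This paper addresses two questions left by these works. First, how special are dominating sets among sampling measures? For one-component inner functions, we show that sets, sequences and measures produce exactly the same norms, up to scalar factors. Second, how large is the sampling constant of a given set? Density cannot decide this, since sets with the same density parameters may have very different constants. For doubling phases we give matching upper and lower bounds for its logarithm, valid for every measurable set.

The earlier work closest to the first result concerns truncated Toeplitz operators. Baranov, Bessonov and Kapustin \cite{BBK} proved that a positive one is given by a positive measure, possibly singular. They also proved that in the one-component case it is given by a bounded function, possibly changing sign. Looi \cite{Lo} and Ma \cite{Ma} recently showed that bounded symbols always exist only in that case. Our main new step obtains positivity and boundedness \emph{simultaneously} for invertible operators, by a nonlinear combination of the two representations. The passage from a bounded weight to a set is a form of Markov's moment problem \cite{AK}. The passage to a sequence is a fixed point argument, in the spirit of the equal-weight formulas of \cite{BRV,KL}.

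For the second result, the upper bound is a two-constants argument of classical type. The lower bound comes from discretizing an equilibrium measure. The idea of discarding exponentially small sets before taking capacities goes back to the regularity criteria of Stahl and Totik \cite{ST}.

Section \ref{sec:main} contains the statements. Section \ref{sec:nec} treats necessity and optimality. Section \ref{sec:back} collects the tools for the constructions of Section \ref{sec:suff}. The sampling constants are estimated in Section \ref{sec:cap}, which is independent of Sections \ref{sec:nec}--\ref{sec:suff}.

The letters $c,C$ denote positive constants, absolute unless stated otherwise, whose value may vary. We write $U\simeq V$ when $cU\le V\le CU$.

\section{Notation and statement of the main results}\label{sec:main}

Let $\Theta$ be a nonconstant inner function in the upper half-plane $\C_+$. Put $K^p_\Theta=H^p\cap\Theta\overline{H^p}$ and $K_\Theta=K^2_\Theta$. For $\Theta(z)=e^{2i\sigma z}$ we have $K_\Theta=e^{i\sigma z}PW_\sigma$. Following Cohn \cite{Co}, $\Theta$ is \emph{one-component} if
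\[
L(\Theta,\eps)=\{z\in\C_+:|\Theta(z)|<\eps\}
\]
is connected for some $\eps\in(0,1)$. It is then connected for all larger $\eps$, so we always take $\eps\ge1/2$.

\begin{definition}
A positive Borel measure $\mu$ on $\R$ is a \emph{sampling measure}, with bounds $A,B$, if every $f\in K_\Theta$ has nontangential limits $\mu$-a.e.\ and satisfies \eqref{eq:samp}. Two measures $\mu,\nu$ are \emph{isometric} if
\[
\int_\R|f|^2\d\mu=\int_\R|f|^2\d\nu\qquad\text{for all }f\in K_\Theta .
\]
The \emph{sampling constant} $C(\Theta,p,\Gamma)\in[1,\infty]$ of a measurable set $\Gamma\subset\R$ is the best constant in $\int_\R|f|^p\le C\int_\Gamma|f|^p$, $f\in K_\Theta^p$. The set is \emph{dominating} if this constant is finite.
\end{definition}

If $\Theta$ is analytic at $\lambda\in\R$, the reproducing kernel at $\lambda$ satisfies $\|k_\lambda\|_2^2=|\Theta'(\lambda)|/2\pi$. A sequence $\Lambda$ of such points is \emph{sampling} if $\mu_\Lambda=\sum_{\lambda\in\Lambda}\|k_\lambda\|_2^{-2}\delta_\lambda$ is a sampling measure.

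\begin{theorem}\label{thm:main}
For a nonconstant inner function $\Theta$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Theta$ is one-component;
\item[(ii)] every sampling measure is isometric to $w\d x$ for a weight $w$ with $w,1/w\in L^\infty$;
\item[(iii)] every sampling measure is isometric to $\ell\chi_\Gamma\d x$ for a dominating set $\Gamma$ and a number $\ell>0$.
\end{enumerate}
Moreover, suppose that $L(\Theta,\eps)$ is connected and that $\mu$ has bounds $A,B$. With
\[
\ell_0=CA\Big(\frac{B}{(1-\eps)A}\Big)^{3/2},
\]
one can take $A/2\le w\le\ell_0$ in {\rm(ii)} and any $\ell\ge\ell_0$ in {\rm(iii)}. Also, $\mu$ is isometric to $t\mu_\Lambda$ for a sampling sequence $\Lambda$ and a number $t\simeq(1-\eps)A$.

The exponent $3/2$ of $B/A$ cannot be lowered for any one-component $\Theta$ with $\dim K_\Theta\ge2$.
\end{theorem}

For an individual measure no assumption on $\Theta$ is needed.

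\begin{theorem}\label{thm:gen}
Let $\Theta$ be any nonconstant inner function and $\mu$ a sampling measure with lower bound $A$. The following are equivalent:
\begin{enumerate}
\item[(a)] there is $M$ such that
\begin{equation}\label{eq:M}
\Big|\int_\R(|f|^2-|g|^2)\d\mu\Big|\le M\int_\R\big||f|^2-|g|^2\big|\d x,\qquad f,g\in K_\Theta;
\end{equation}
\item[(b)] $\mu$ is isometric to $w\d x$ for a weight $w$ with $w,1/w\in L^\infty$;
\item[(c)] $\mu$ is isometric to $\ell\chi_\Gamma\d x$ for a dominating set $\Gamma$ and some $\ell>0$.
\end{enumerate}
In this case one can take $A/2\le w\le8M^{3/2}A^{-1/2}$ and any $\ell\ge9M^{3/2}A^{-1/2}$.
\end{theorem}

In the Paley-Wiener space we obtain a description of Fourier frames in terms of relatively dense sets.

\begin{corollary}\label{cor:PW}
A finite union $\Lambda$ of separated real sequences is sampling for $PW_\sigma$ if and only if there are a relatively dense set $\Gamma$ and $\ell>0$ such that the Fourier transform of
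\[
\sum_{\lambda\in\Lambda}\delta_\lambda-\ell\chi_\Gamma\d x
\]
vanishes on $(-2\sigma,2\sigma)$. Every relatively dense set occurs in this way.
\end{corollary}

Indeed, convolutions of test functions on $(-\sigma,\sigma)$ span a dense set of test functions on $(-2\sigma,2\sigma)$. The condition therefore says that the two measures are isometric, and we apply Theorem \ref{thm:main} and the Logvinenko-Sereda theorem.

\begin{remark}
The proof is carried out in the disc. For the inner function $z^n$ it shows that a Hermitian Toeplitz matrix with spectrum in $[A,B]$, $A>0$, has a symbol with values in $[A/2,CB^{3/2}A^{-1/2}]$, whatever its size.
\end{remark}

We now turn to the constants. Let $\Theta$ be meromorphic, and let $\d\rho=|\Theta'(x)|\d x/2\pi$ be its phase measure. Write $aI$ for the interval concentric with $I$ and $a$ times as long. The phase is \emph{doubling} if $\rho(2I)\le C_\rho\,\rho(I)$ for all intervals $I$. This is the class studied in \cite{MNO}. For $PW_\sigma$ we have $\d\rho=\sigma\d x/\pi$. We denote logarithmic capacity by $\capa$.

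\begin{definition}
Let $n\ge1$ be real and $0<\kappa<1/4$. A measurable set $\Gamma$ is \emph{$(n,\kappa)$-thick} if
\[
|(\Gamma\cap I)\setminus E|\ge e^{-n}|I|
\]
for every closed interval $I$ with $\rho(I)=n$ and every compact $E\subset I$ with $\capa E\le\kappa|I|$. Let $n_\kappa(\Gamma)\in[1,\infty]$ be the infimum of all such $n$.
\end{definition}

\begin{theorem}\label{thm:cap}
Let $\Theta$ be a meromorphic inner function with doubling phase and $1<p<\infty$. There is $\kappa_0=\kappa_0(C_\rho,p)>0$ such that, for $0<\kappa\le\kappa_0$ and every measurable $\Gamma\subset\R$,
\[
c\,n_\kappa(\Gamma)\le1+\log C(\Theta,p,\Gamma)\le C\,n_\kappa(\Gamma).
\]
Here $c$ and $C$ depend only on $C_\rho$, $p$ and $\kappa$.
\end{theorem}

A set which is $(n,\kappa)$-thick for $\Theta$ is $(kn,\kappa)$-thick for $\Theta^k$. Hence a single sampling inequality controls those for all exponents and all larger bandwidths.

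\begin{corollary}
If the phase is doubling, $1<p,q<\infty$ and $k\ge1$ is an integer, then for every measurable $\Gamma$,
\[
C(\Theta^k,p,\Gamma)\le\big(e\,C(\Theta,q,\Gamma)\big)^{C(C_\rho,p,q)\,k}.
\]
\end{corollary}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:gen} concern $p=2$ and describe sampling measures up to isometry. They do not give a density test on $\mu$ itself. Theorem \ref{thm:cap} is proved only for doubling phases, and we make no claim about other inner functions.
\end{remark}

\section{Necessity in Theorem \ref{thm:main} and optimality of the exponent}\label{sec:nec}

\subsection{Passing to the disc}
Fix $z_0\in\C_+$, and let $b(z)=(z-z_0)/(z-\bar z_0)$ and $\theta=\Theta\circ b^{-1}$. The map
\[
f\mapsto(\Im z_0/\pi)^{1/2}(z-\bar z_0)^{-1}f\circ b
\]
is unitary from $K_\theta=H^2(\D)\ominus\theta H^2(\D)$ onto $K_\Theta$. Under this map, measures on $\R$ correspond to measures on $\T\setminus\{1\}$, with the same $A$, $B$ and $M$. The measure $w\d x$ corresponds to $(w\circ b^{-1})\d m$, where $m$ is normalized arc length, and $\mu_\Lambda$ corresponds to $\sum_{\lambda\in b(\Lambda)}|\theta'(\lambda)|^{-1}\delta_\lambda$.

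Let $X\subset L^1(\T)$ be the real linear span of $\{|f|^2:f\in K_\theta\}$. We call a positive measure $\nu$ on $\T$ \emph{Carleson} if it satisfies the upper bound in \eqref{eq:samp} on $K_\theta$. Then $T_\nu$ denotes the operator on $K_\theta$ with quadratic form $\int|f|^2\d\nu$. Similarly, $T_\varphi$ is the compression to $K_\theta$ of multiplication by $\varphi\in L^\infty$. We use the following known facts.

\begin{itemize}
\item[(F1)] If $W\ge0$ and $\bar z\theta W\in H^1$, then $W=|g|^2$ for some $g\in K_\theta$. In particular, $X=\{|f|^2-|g|^2:f,g\in K_\theta\}$. This is due to Dyakonov; one takes $g$ outer, see the proof of \cite[Proposition 4.1]{BBK}.
\item[(F2)] If $\nu$ is Carleson, then $F\mapsto\int F\d\nu$ is a well-defined linear functional on $X$ \cite[Lemma 4.2]{BBK}.
\item[(F3)] The bounded truncated Toeplitz operators on $K_\theta$ are the linear combinations of the operators $T_\nu$ with $\nu$ Carleson \cite[Theorems 1.1 and 2.1]{BBK}. If all of them have the form $T_\varphi$ with $\varphi\in L^\infty$, then $\theta$ is one-component \cite{Lo,Ma}.
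\end{itemize}

\subsection{Each of (ii) and (iii) implies (i)}
Let $\nu$ be Carleson with no atom at $1$. Then $m+\nu$ corresponds to a sampling measure on $\R$, so $T_\nu$ has a bounded symbol by hypothesis.

It remains to treat $\delta_1$, if this measure is Carleson. In that case $\theta$ has an angular derivative at $1$. The Clark measure $\sigma$ with parameter $\theta(1)$ then has an atom at $1$, and $T_\sigma$ is the identity (see \cite{CMR}). Write $\sigma=a\delta_1+\sigma'$ with $\sigma'(\{1\})=0$. Then $T_{\delta_1}=a^{-1}(\mathrm{Id}-T_{\sigma'})$ has a bounded symbol too. Now (F3) gives (i). \qed

\subsection{Optimality}
Let $\Theta$ be one-component and $\dim K_\Theta\ge2$. By Lemma \ref{lem:level} below, $\Theta$ is analytic near some real point, which we take to be $0$. Some nonzero function of $K_\Theta$ vanishes at $0$, and dividing such a function by $z$ keeps it in $K_\Theta$. Repeating the division, we find $f\in K_\Theta$ with $f(0)\ne0$ and $zf\in K_\Theta$.

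The measure $\mu=\d x+(B-1)\|k_0\|_2^{-2}\delta_0$ has bounds $1,B$. Suppose that it is isometric to $w\d x$ with $0\le w\le\ell$. Test both measures on $F=(s^2-x^2)|f|^2$, with $s>0$ small. With positive constants $c_j$ depending only on $\Theta$ and $f$,
\[
c_1(B-1)s^2-c_2\le\int F\d\mu=\int Fw\d x\le\ell\int_{-s}^sF\d x\le c_3\ell s^3 .
\]
For large $B$ choose $s$ with $c_1(B-1)s^2=2c_2$. This gives $\ell\ge c(\Theta)B^{3/2}$. \qed

\section{Background on lifting theorems and level sets}\label{sec:back}

In this section and the next we work in the disc. We write $N^+$ for the Smirnov class and $\widehat\varphi$ for the harmonic extension of $\varphi$. Recall that $N^+\cap L^p=H^p$, and that holomorphic functions with positive real part are outer.

\subsection{Two lifting lemmas}
Here $\theta$ is any nonconstant inner function. We rely on two classical theorems.

\emph{Sarason} \cite{Sa}: if $g\in H^\infty$ and $\|T_g\|\le1$, then $g+\theta H^\infty$ contains a function of norm at most $1$.

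\emph{Adamyan-Arov-Krein} \cite[Theorem IV.4.3]{Ga}: a coset of $H^\infty$ in $L^\infty$ which contains two distinct functions of norm at most $1$ contains a unimodular function.

\begin{lemma}\label{lem:pos}
Let $\varphi\in L^\infty$ be real with $T_\varphi\ge0$. There is $\Psi\in\theta N^+$ such that $\widehat\varphi+\Re\Psi\ge0$ in $\D$.
\end{lemma}

\begin{proof}
Take $H$ holomorphic with $\Re H=\widehat\varphi$, and $s>\|\varphi\|_\infty$. The functions
\[
q=\frac1{H+s},\qquad g=\frac{H-s}{H+s}=1-2sq
\]
are bounded. Let $H_r,q_r,g_r$ be the dilates, so that $H_r(z)=H(rz)$. The map $h\mapsto T_h$ is multiplicative on $H^\infty$. For $f\in K_\theta$ we thus have $f=(T_{H_r}+s)T_{q_r}f$ and $T_{g_r}f=(T_{H_r}-s)T_{q_r}f$, whence
\[
\|f\|_2^2-\|T_{g_r}f\|_2^2=4s\int_\T|T_{q_r}f|^2\,\Re H_r\d m .
\]
As $r\to1$, the functions $q_r$, $g_r$ and $\Re H_r$ converge boundedly a.e. The right side therefore tends to $4s\langle T_\varphi T_qf,T_qf\rangle\ge0$, and $\|T_g\|\le1$.

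Sarason's theorem provides $h\in g+\theta H^\infty$ with $\|h\|_\infty\le1$. Since $1-g$ is outer, $h\not\equiv1$, and so $1-h$ has positive real part. Then
\[
\Psi=s\,\frac{1+h}{1-h}-H=\frac{2s(h-g)}{(1-h)(1-g)}
\]
has the required properties.
\end{proof}

\begin{lemma}\label{lem:set}
If $\eta\le v\le1-\eta$ a.e.\ for some $\eta>0$, then $T_v=T_{\chi_\Gamma}$ for a measurable set $\Gamma\subset\T$.
\end{lemma}

\begin{proof}
The function $\tau(\zeta)=\tan\big(\frac\pi2(\zeta-\frac12)\big)$ maps the strip $0<\Re\zeta<1$ conformally onto $\D$. Take $H\in H^2$ with $\Re H=\widehat v$, and put $h=\tau\circ H$. On $\T$,
\[
1-|h|^2=\frac{\sin\pi v}{|\cos(\frac\pi2(H-\frac12))|^2}\ge\sin(\pi\eta)\,e^{-\pi|\Im H|}.
\]
Hence there is an outer function $O$ with $|O|=1-|h|$. Both $\bar\theta h$ and $\bar\theta h+O$ have norm at most $1$. By the Adamyan-Arov-Krein theorem there is an inner function $U\in h+\theta H^\infty$. It is not constant, because $\alpha-h$ is outer when $|\alpha|=1$.

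Put $H_1=\tau^{-1}\circ U$. Its real part is bounded, so $H_1\in H^2$. Since $|U|=1$ a.e., we have $\Re H_1=\chi_\Gamma$ a.e.\ on $\T$ for some set $\Gamma$. Moreover,
\[
H_1-H=(U-h)\,\frac2\pi\int_0^1\frac{\d t}{1+(h+t(U-h))^2},
\]
and the integral has positive real part. Thus $H_1-H\in\theta H^2$. It follows that $\int(H_1-H)|f|^2\d m=0$ for all bounded $f\in K_\theta$. These functions are dense in $K_\theta$, and we take real parts.
\end{proof}

\subsection{Estimates near a connected level set}
Suppose that $L=\{z\in\D:|\theta(z)|<\eps\}$ is connected, with $\eps\ge1/2$. By the choice of $z_0$ we may assume $0\in L$. The estimates below are of the type found in \cite{Al,Ba}. We prove them in order to obtain absolute constants.

For $\zeta\in\T$ put $d(\zeta)=\dist(\zeta,L)$, and let $G=\{\zeta\in\T:d(\zeta)>0\}$. For $\zeta\in G$, reflection extends $\theta$ and the functions of $K_\theta$ to the disc $D(\zeta,d(\zeta))$, where $1/2\le|\theta|\le2$. The canonical factorization gives $|\theta'(\zeta)|=\int|\zeta-a|^{-2}\d\nu(a)$ for a positive measure $\nu$ on $\overline L$. From Cauchy's estimate and this formula,
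\begin{equation}\label{eq:reg}
|\theta'|\le\frac2d,\qquad \big|\partial|\theta'|\big|\le\frac{2|\theta'|}d,\qquad
|\theta'(\xi)|\simeq|\theta'(\zeta)|\ \text{ if }\xi\in\T,\ |\xi-\zeta|\le\frac{d(\zeta)}2 .
\end{equation}
Here $\partial$ is the derivative with respect to arc length $\d s$.

\begin{lemma}\label{lem:level}
The set $G$ has full measure, and $d\,|\theta'|\ge c(1-\eps)$ on $G$.
\end{lemma}

\begin{proof}
Let $\zeta\in\T$, $0<r<1$, $r\ge d(\zeta)$ and $z=(1-r)\zeta$. We claim that
\begin{equation}\label{eq:claim}
1-|\theta(z)|\ge c(1-\eps).
\end{equation}
If $r>1/4$, this follows from $0\in L$ and the Schwarz-Pick lemma.

Otherwise, join $0$ by an arc in $L$ to a point $a$ with $|a-\zeta|<2r$. The automorphism $\xi\mapsto(\xi-z)/(1-\bar z\xi)$ sends this arc to an arc of diameter at least
\[
\frac{|a|(1-|z|^2)}{|1-\bar za|}\ge\frac16 .
\]
Such an arc has harmonic measure at least $c$ at the origin \cite{FRW}. Since $\log(1/|\theta|)$ is positive and superharmonic, we get $|\theta(z)|\le\eps^c$. This proves \eqref{eq:claim}.

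If $d(\zeta)=0$, then \eqref{eq:claim} excludes a unimodular radial limit at $\zeta$. So $\T\setminus G$ is a null set. If $d(\zeta)>0$, take $r=d(\zeta)$. Julia's lemma gives $1-|\theta(z)|\le2r|\theta'(\zeta)|$, and the estimate follows.
\end{proof}

Let $F\in X$. Then $\bar z\theta F\in H^1$, and $F$ extends holomorphically to each $D(\zeta,d(\zeta))$, $\zeta\in G$, with $F(1/\bar z)=\overline{F(z)}$. Put $F^\#(\zeta)=\sup_{D(\zeta,d(\zeta)/4)}|F|$.

\begin{lemma}\label{lem:max}
For $F\in X$ and $u=F/|\theta'|$,
\[
\|F^\#\|_1\le C\|F\|_1,\qquad\int_G\Big(\frac{|u|}d+|\partial u|\Big)\d s\le\frac C{1-\eps}\|F\|_1 .
\]
\end{lemma}

\begin{proof}
Let $(\theta F)^*$ be the radial maximal function of $\theta F$. The mean value inequality and reflection give
\[
F^\#(\zeta)\le\frac C{d(\zeta)^2}\iint_{\D\cap D(\zeta,d(\zeta)/2)}|\theta F|
\le\frac C{d(\zeta)}\int_{|\xi-\zeta|\le\frac35d(\zeta)}(\theta F)^*(\xi)\d m(\xi).
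\]
In the last integral $d(\xi)\simeq d(\zeta)$. Fubini's theorem and the maximal theorem for $H^1$ give the first estimate.

By Cauchy's estimate and \eqref{eq:reg}, $|u|/d+|\partial u|\le CF^\#/(d|\theta'|)$. The second estimate now follows from Lemma \ref{lem:level}.
\end{proof}

\section{Proof of Theorem \ref{thm:gen} and sufficiency in Theorem \ref{thm:main}}\label{sec:suff}

In Theorem \ref{thm:gen}, each of (b) and (c) clearly implies (a). Steps 1 and 2 prove the converse for arbitrary $\theta$. Steps 3 and 4 concern the one-component case. We divide $\mu$ by $A$, so that $A=1$.

\subsection{Step 1 --- From a measure to a weight}
Assume (a), and note that $M\ge1$. By (F1) and (F2), $F\mapsto\int F\d\mu$ is a functional of norm at most $M$ on the subspace $X$ of real $L^1$. The Hahn-Banach theorem gives a real function $\varphi$ with $|\varphi|\le M$ and $T_\varphi=T_\mu$. Applying Lemma \ref{lem:pos} to $\varphi-1$, we obtain $\Psi\in\theta N^+$ with
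\begin{equation}\label{eq:Psi}
\Re\Psi\ge1-\widehat\varphi\ge1-M\quad\text{in }\D.
\end{equation}

We now truncate $\Psi$ holomorphically, keeping its divisibility by $\theta$. For $x>0$,
\[
\Re\arctan(x+iy)=\tfrac12\arg(1-x^2-y^2+2ix).
\]
This increases with $|y|$, so
\begin{equation}\label{eq:atan}
x-\frac{x^3}3\le\arctan x\le\Re\arctan(x+iy)<\frac\pi2 .
\end{equation}
Let $R=\sqrt{18}\,M^{3/2}$ and
\[
\psi(\zeta)=R\arctan\frac{\zeta+M}R-R\arctan\frac MR,\qquad\Re\zeta>-M .
\]
This function vanishes at $0$ and has a finite limit at infinity. Hence both $\psi(\zeta)$ and $\psi(\zeta)/\zeta$ are bounded for $\Re\zeta\ge1-M$. Therefore
\[
\psi\circ\Psi\in\theta N^+\cap H^\infty=\theta H^\infty,
\]
and the weight $w=\varphi+\Re(\psi\circ\Psi)$ satisfies $T_w=T_\varphi=T_\mu$.

To estimate $w$, put $x=1+M-\widehat\varphi\in[1,3M]$. By \eqref{eq:Psi} we have $\Re(\Psi+M)\ge x$. Then \eqref{eq:atan} gives
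\[
\widehat w\ge\widehat\varphi+R\arctan\frac xR-M\ge1-\frac{x^3}{3R^2}\ge\frac12,
\qquad
\widehat w\le M+\frac{\pi R}2\le8M^{3/2}.
\]
This proves (b) with the stated bounds.

\subsection{Step 2 --- From a weight to a set}
For $\ell\ge9M^{3/2}$, Lemma \ref{lem:set} applies to $v=w/\ell$. It gives $T_\mu=\ell\,T_{\chi_\Gamma}$. The set $\Gamma$ is dominating because $T_\mu\ge\mathrm{Id}$. Theorem \ref{thm:gen} is proved. \qed

\subsection{Step 3 --- The constant $M$ in the one-component case}
From now on $L$ is connected. We show that
\begin{equation}\label{eq:Mbound}
M\le\frac{CB}{1-\eps},
\end{equation}
which is a quantitative form of \cite[Corollary 2.5]{BBK}.

For $\zeta\in G$, the kernel $k_\zeta(\xi)=(1-\overline{\theta(\zeta)}\theta(\xi))/(1-\bar\zeta\xi)$ belongs to $K_\theta$, and $\|k_\zeta\|_2^2=|\theta'(\zeta)|$. Let $\xi\in\T$ satisfy $|\xi-\zeta|<d(\zeta)/4$. By \eqref{eq:reg}, the argument of $\theta$ changes by at most $\pi/3$ between $\zeta$ and $\xi$, and so $|k_\zeta(\xi)|\simeq|\theta'(\zeta)|$.

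Given $F\in X$, put
\[
W(\xi)=C_0\int_G F^\#(\zeta)\,\frac{|k_\zeta(\xi)|^2}{d(\zeta)|\theta'(\zeta)|^2}\d m(\zeta).
\]
If $\xi\in G$ and $|\zeta-\xi|\le d(\xi)/6$, then $|\zeta-\xi|<d(\zeta)/4$. For these $\zeta$ the integrand is at least $c|F(\xi)|/d(\xi)$. Thus $W\ge|F|$ a.e.\ for a suitable absolute constant $C_0$. By Lemmas \ref{lem:level} and \ref{lem:max},
\[
\|W\|_1=C_0\int_G\frac{F^\#}{d|\theta'|}\d m\le\frac C{1-\eps}\|F\|_1 .
\]
Fubini's theorem shows that $\bar z\theta W\in H^1$. By (F1), $W\pm F=|g_\pm|^2$ with $g_\pm\in K_\theta$. Hence
\[
\Big|\int F\d\mu\Big|=\frac12\Big|\int(|g_+|^2-|g_-|^2)\d\mu\Big|\le B\|W\|_1,
\]
which is \eqref{eq:Mbound}. Together with Theorem \ref{thm:gen}, this gives (ii), (iii) and the stated value of $\ell_0$.

\subsection{Step 4 --- From a weight to a sequence}
Let $w\ge1/2$ be the bounded weight of Step 1. We will discretize $v=w+e$, choosing the perturbation $e$ so that it cancels the discretization error exactly. Let
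\[
\mathcal B=\{e\in L^\infty:e\text{ real},\ \|e\|_\infty\le1/4\}.
\]
This convex set is compact and metrizable in the weak-star topology.

Assume first that $G\ne\T$. In each component $J$ of $G$ fix a point $\zeta_J$, taking $\zeta_J=1$ if $1\in J$. For $t>0$, $v\in w+\mathcal B$ and $\zeta\in J$, put
\[
\Phi_v(\zeta)=\int_{\zeta_J}^\zeta v|\theta'|\d m,\qquad
r_v=t\Big\lfloor\frac{\Phi_v}t+\frac12\Big\rfloor-\Phi_v,
\]
where the integral is oriented along $J$. Let $\Lambda_v$ be the set where $\Phi_v\in t(\Z+\frac12)$. It is discrete in $G$ and does not contain $1$. We have $|r_v|\le t/2$ and
\[
\d r_v=t\sum_{\lambda\in\Lambda_v}\delta_\lambda-v|\theta'|\d m .
\]
For $F\in X$ define
\[
\mathcal E_v(F)=\int_Gr_v\,\partial\Big(\frac F{|\theta'|}\Big)\d s .
\]
By Lemma \ref{lem:max}, $|\mathcal E_v(F)|\le C_1t(1-\eps)^{-1}\|F\|_1$, with $C_1\ge1$ absolute. We take $t=t_0:=(1-\eps)/(4C_1)$.

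\medskip
\noindent{\bf Claim 1.} {\sl For every $f\in K_\theta$,}
\[
\int|f|^2v\d m-t\sum_{\lambda\in\Lambda_v}\frac{|f(\lambda)|^2}{|\theta'(\lambda)|}=\mathcal E_v(|f|^2).
\]

\begin{proof}
Let $u=|f|^2/|\theta'|$. The function $u/d$ is integrable by Lemma \ref{lem:max}, while $1/d$ is not integrable near an endpoint of $J$. Hence $u$ tends to $0$ along a sequence approaching each endpoint. Integrate $u\d r_v$ by parts between points of these sequences, pass to the limit, and sum over $J$.
\end{proof}

\noindent{\bf Claim 2.} {\sl There is $e\in\mathcal B$ such that $\int eF\d m=\mathcal E_{w+e}(F)$ for all $F\in X$.}

\begin{proof}
For $e\in\mathcal B$, let $\mathcal S(e)$ be the set of those $e'\in\mathcal B$ for which $\int e'F\d m=\mathcal E_{w+e}(F)$ on $X$. This set is convex. It is nonempty by the Hahn-Banach theorem, since $\mathcal E_{w+e}$ has norm at most $1/4$.

Suppose that $e_j\to e$ in the weak-star sense. Then $\Phi_{w+e_j}\to\Phi_{w+e}$ pointwise on $G$, so $r_{w+e_j}\to r_{w+e}$ outside the countable set $\Lambda_{w+e}$. By dominated convergence, $\mathcal E_{w+e_j}(F)\to\mathcal E_{w+e}(F)$. Thus $\mathcal S$ has closed graph. The Kakutani-Fan-Glicksberg fixed point theorem yields $e\in\mathcal S(e)$.
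\end{proof}

For this $e$, the two claims give
\[
t\sum_{\lambda\in\Lambda_{w+e}}\frac{|f(\lambda)|^2}{|\theta'(\lambda)|}=\int|f|^2w\d m=\int|f|^2\d\mu,\qquad f\in K_\theta .
\]

Finally let $G=\T$, so that $\theta$ is a finite Blaschke product. Then $\int w|\theta'|\d m\ge1/2\ge t_0$, and we choose $t\in[t_0/2,t_0]$ so that this integral is a multiple of $t$. We add the condition $\int e|\theta'|\d m=0$ to the definition of $\mathcal B$. Then $r_v$ is single-valued on $\T$, and Claim 1 follows by integration by parts on $\T$. For an orthonormal basis $(f_j)$ of $K_\theta$ we have $|\theta'|=\sum|f_j|^2\in X$, and $\mathcal E_v(|\theta'|)=0$. So every function representing $\mathcal E_v$ satisfies the added condition, and Claim 2 holds as before. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:cap} and estimate of the constants}\label{sec:cap}

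We return to the half-plane. In this section constants may depend on $C_\rho$ and $p$. The doubling condition provides $\beta\in(0,1]$ such that, for intervals $J\subset I$,
\begin{equation}\label{eq:dbl}
c\Big(\frac{|J|}{|I|}\Big)^{1/\beta}\le\frac{\rho(J)}{\rho(I)}\le C\Big(\frac{|J|}{|I|}\Big)^\beta .
\end{equation}
We denote by $D_I$ the open disc with diameter $I$.

\subsection{Step 1 --- A subharmonic function}
Let $0\not\equiv f\in K^p_\Theta$ and $\tilde f=\Theta\bar f\in H^p$. Put
\[
u(x+iy)=\tfrac12\log|f\tilde f|(x+i|y|),\qquad \mathcal N(x)=\sup_ye^{u(x+iy)}.
\]
Then $e^u=|f|$ on $\R$, and $\|\mathcal N\|_p\le C\|f\|_p$ by the maximal theorem.

Off $\R$, the function $u$ is subharmonic. Near $\R$, the function $F=f\tilde f/\Theta$ is holomorphic and real on $\R$, so
\[
2u(x+iy)=\log|F(x+iy)|+\log|\Theta(x+i|y|)|.
\]
The last term has Laplacian $-2|\Theta'|\d x$ there. Hence $\Delta u\ge-2\pi\rho$ in $\C$.

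For an interval $I$, it follows that $u+V$ is subharmonic in $D_{5I}$, where
\[
V(z)=\int_{5I}\log\frac{|z-t|}{|I|}\d\rho(t).
\]
The right inequality in \eqref{eq:dbl} gives $|V|\le C\rho(I)$ in $D_{5I}$. If $\rho(I)\ge1$, the mean value inequality for $e^{p(u+V)}$ then yields
\begin{equation}\label{eq:sup}
\sup_{D_{4I}}e^{pu}\le\frac{e^{C\rho(I)}}{|I|}\int_{5I}\mathcal N^p\d x .
\end{equation}

\subsection{Step 2 --- The upper bound}
Let $\Gamma$ be $(n,\kappa)$-thick, and let $I$ be a closed interval with $\rho(I)=n$. Put
\[
s^p=\frac{2e^n}{|I|}\int_{\Gamma\cap I}|f|^p\d x,\qquad E=\{x\in I:|f(x)|\le s\}.
\]
By Chebyshev's inequality, $|(\Gamma\cap I)\setminus E|\le e^{-n}|I|/2$. Thickness forces $\capa E>\kappa|I|$.

The Green function of $D_{4I}$ is at most $\log(4|I|/|z-t|)$, and it is at least $\log2$ on $I\times I$. So the Green potential of the logarithmic equilibrium measure of $E$ is at most $\log(4/\kappa)$ everywhere, and at least $\log2$ on $I$. With $\tau=\log2/\log(4/\kappa)$, the maximum principle in $D_{4I}\setminus E$ gives
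\[
\sup_I(u+V)\le\tau\sup_E(u+V)+(1-\tau)\sup_{D_{4I}}(u+V).
\]
Combining this with \eqref{eq:sup}, we obtain
\[
\int_I|f|^p\le e^{Cn}\Big(\int_{\Gamma\cap I}|f|^p\Big)^\tau\Big(\int_{5I}\mathcal N^p\Big)^{1-\tau}.
\]

By \eqref{eq:dbl}, both half-lines have infinite $\rho$-measure. We can therefore divide $\R$ into intervals $I$ with $\rho(I)=n$. The intervals $5I$ have bounded overlap. Indeed, if $5I'$ meets $5I$ and $|I'|\le|I|$, then $I'\subset11I$, and $\rho(11I)\le Cn$. Summing and using H\"older's inequality gives
\[
\|f\|_p^p\le e^{Cn}\Big(\int_\Gamma|f|^p\Big)^\tau\|f\|_p^{p(1-\tau)} .
\]
Thus $\log C(\Theta,p,\Gamma)\le Cn/\tau$, which is the upper bound.

\subsection{Step 3 --- Polynomials that are small on a set of small capacity}

\begin{lemma}\label{lem:poly}
For every compact $E\subset[-1,1]$ and every integer $m\ge1$, there is a monic polynomial $P$ of degree $m$, with zeros in $[-1,1]$, such that
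\[
\int_E|P|^{1/2}\d x\le C(\capa E)^{m/2}.
\]
\end{lemma}

\begin{proof}
If $\capa E=0$, then $|E|=0$ and there is nothing to prove. Otherwise let $\nu$ be the equilibrium measure of $E$. It has no atoms, and $\int\log|x-t|\d\nu(t)=\log\capa E$ for a.e.\ $x\in E$ by Frostman's theorem.

Choose the zeros $x_1,\dots,x_m$ of $P$ so that $m\nu([-1,x_j])=j-\frac12$. The function
\[
\xi(t)=\#\{j:x_j\le t\}-m\nu((-\infty,t])
\]
vanishes off $[-1,1]$, and $|\xi|\le1/2$. For $z\in\C_+$, integration by parts gives
\[
Q(z):=P(z)\exp\Big(-m\int\log(z-t)\d\nu(t)\Big)=\exp\int_{-1}^1\frac{\xi(t)}{z-t}\d t .
\]
Hence $|\arg Q|\le\pi/2$ and $|Q(i)|\le e$. So $|Q|^{1/2}$ is majorized by the positive harmonic function $\sqrt2\,\Re Q^{1/2}$, and $\int_{-1}^1|Q|^{1/2}\d x\le C$. It remains to note that $|P|=|Q|(\capa E)^m$ a.e.\ on $E$.
\end{proof}

\subsection{Step 4 --- The lower bound}
We will fix a small $r=r(C_\rho,p)\in(0,1/4)$ and put $\kappa_0=r^{6p}$. Until $r$ is fixed, the constants $c,C$ do not depend on it.

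Suppose that $\kappa\le\kappa_0$ and that $\Gamma$ is not $(n,\kappa)$-thick, where $n\ge n_0(C_\rho,r)$ is large. After an affine change of variable, the condition fails on $I=[-1,1]$. Thus $\rho(I)=n$, and there is a compact $E\subset I$ with
\[
\capa E\le2\kappa,\qquad|(\Gamma\cap I)\setminus E|<2e^{-n}.
\]
Let $t_1,\dots,t_N$ be the solutions of $\Theta=1$ in $J=[-r,r]$, so that $|N-\rho(J)|\le1$. By \eqref{eq:dbl}, if $n_0$ is large, then
\begin{equation}\label{eq:N}
N\ge4,\qquad c\,r^{1/\beta}n\le N\le Cr^\beta n .
\end{equation}

\medskip
\noindent{\bf Claim 3.} {\sl Let $x\in2J$. Then $r|\Theta'(x)|\le e^{CN}$. Moreover, let $Z\subset J$ be a set of at most $N$ points on which $\Theta$ is constant. The product of the numbers $|x-t|/r$, over all $t\in Z$ except one nearest to $x$, is at least $e^{-CN}$.}

\begin{proof}
By \eqref{eq:dbl},
\begin{equation}\label{eq:loc}
\rho([x-s,x+s])\le CN(s/r)^\beta,\qquad0<s\le3r .
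\end{equation}
If the $k$-th nearest point of $Z$ is at distance $s$ from $x$, the left side is at least $k-1$. So $s/r\ge((k-1)/CN)^{1/\beta}$. The product is therefore at least $(N!/(CN)^N)^{1/\beta}\ge e^{-CN}$.

Next take $s=crN^{-1/\beta}$, with $c$ so small that the left side of \eqref{eq:loc} is less than $1/2$. Each zero $\lambda$ of $\Theta$ contributes its harmonic measure to $\rho$, and so $|\lambda-x|>s$. Now $|\Theta'(t)|$ is the sum of a nonnegative constant and the terms $2\Im\lambda/|t-\lambda|^2$. It is thus comparable to $|\Theta'(x)|$ for $|t-x|\le s/2$. Hence $|\Theta'(x)|\le C/s$.
\end{proof}

Define
\[
g(z)=(1-\Theta(z))\prod_{j=1}^N\frac r{z-t_j}.
\]
For $x\in2J$ and $t_j$ nearest to $x$, we have $|1-\Theta(x)|\le|x-t_j|\sup_{2J}|\Theta'|$. Claim 3 then gives the first of the estimates
\begin{equation}\label{eq:g}
|g|\le e^{CN}\ \text{ on }2J,\qquad|g(x)|\le2(2r/|x|)^N\ \text{ for }x\in\R\setminus2J,
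\end{equation}
and the second is immediate.

Let $m=\lfloor N/2\rfloor$, take $P$ from Lemma \ref{lem:poly}, and put $f=gP$. By partial fractions, $f$ is a linear combination of the functions $(1-\Theta)/(z-t_j)$. Hence $f\in K^p_\Theta$.

We first bound $\|f\|_p$ from below. Since $N-1\ge m+1$, the interval $J$ contains distinct points $s_0,\dots,s_m$ at which $\Theta=-1$. As $P$ is monic, Lagrange interpolation gives
\[
1=\sum_{j=0}^m\frac{P(s_j)}{\prod_{i\ne j}(s_j-s_i)} .
\]
By Claim 3, $|P(s_j)|\ge r^me^{-CN}$ for some $j$. Also $|g(s_j)|\ge2^{1-N}$. Applying \eqref{eq:sup} to $J$, we get
\begin{equation}\label{eq:low}
\|f\|_p^p\ge e^{-CN}r^{1+Np/2}.
\end{equation}

Next we bound $f$ on $\Gamma$. We have $|P|\le2^m$ on $I$ and $|P(x)|\le(2|x|)^m$ off $I$. By \eqref{eq:g} and Lemma \ref{lem:poly},
\[
\int_{\R\setminus I}|f|^p\le e^{CN}r^{Np},\qquad
\int_{(\Gamma\cap I)\setminus E}|f|^p\le e^{CN}e^{-n},\qquad
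\int_E|f|^p\le e^{CN}\kappa^{m/2}.
\]
Here $\kappa^{m/2}\le r^{Np}$, because $m\ge N/3$. By \eqref{eq:N}, $n\ge cr^{-\beta}N$, so $e^{-n}\le r^{Np}$ if $r$ is small. Together with \eqref{eq:low}, this gives
\[
\frac{\int_\Gamma|f|^p}{\int_\R|f|^p}\le e^{CN}r^{Np/2-1}\le e^{CN}r^{N/4}\le e^{-N},
\]
once $r$ is fixed small enough.

By \eqref{eq:N}, it follows that $\log C(\Theta,p,\Gamma)\ge N\ge c_0n$, with $c_0=c_0(C_\rho,p)>0$. In other words, $\Gamma$ is $(n,\kappa)$-thick for every
\[
n>\max\big(n_0,\;c_0^{-1}\log C(\Theta,p,\Gamma)\big).
\]
This is the lower bound in Theorem \ref{thm:cap}. \qed

\end{document}
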